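\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{alphathm}{Theorem}
\renewcommand{\thealphathm}{\Alph{alphathm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Standing assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\overline{\mathcal O}}
\newcommand{\ZF}{\mathcal{ZF}}

\begin{document}

\title{Generic atoroidality in subgroups of $\Out(F_N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

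\begin{abstract}
We prove that if a finitely generated subgroup of $\IA_N(\ZZ/3)$ fixes no nontrivial conjugacy class, then a random element of it is atoroidal with probability tending to one. No irreducibility is assumed. We also prove that atoroidal elements are coarsely dense in every subgroup of $\Out(F_N)$ without a periodic conjugacy class, and that for $N\ge4$ the length of the shortest one cannot be bounded in terms of $N$.
\end{abstract}

\maketitle

\section*{Introduction}

Ivanov found a pseudo-Anosov element in every infinite subgroup of a mapping class group that has no finite orbit of curves \cite{Iva}. Later work showed that such elements are plentiful and easy to reach. They are generic for random walks \cite{Mah}, they are coarsely dense \cite{CW}, and one of them has word length bounded in terms of the surface alone, whatever the generating set \cite{Man}.

An element of $\Out(F_N)$ is \emph{atoroidal} if it has no periodic nontrivial conjugacy class, or equivalently if its mapping torus is hyperbolic \cite{BF,Bri}. Building on Handel--Mosher \cite{HM} and Guirardel--Horbez \cite{GH2}, Clay and Uyanik proved the counterpart of Ivanov's theorem: a subgroup of $\Out(F_N)$ with no finite orbit of nontrivial conjugacy classes contains an atoroidal element \cite{CU}. Guerch extended this by finding, in any subgroup, an element with the same polynomially growing classes as the subgroup \cite{Gue}. Both are existence theorems, proved by ping-pong with large powers. Genericity is known for subgroups acting non-elementarily on the co-surface graph, by \cite{DT} and \cite{MT}; see also \cite{TT}. Such subgroups have no invariant proper free factor.

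We examine the three refinements of Ivanov's theorem for arbitrary subgroups to which the Clay--Uyanik theorem applies. The first two hold and the third fails. Let $\IA_N(\ZZ/3)$ be the finite index subgroup acting trivially on $H_1(F_N;\ZZ/3)$. A probability measure on a group is \emph{admissible} if its support generates the group as a semigroup.

\begin{alphathm}\label{th:A}
Let $H<\IA_N(\ZZ/3)$ be finitely generated, and let $\mu$ be an admissible probability measure on $H$ with finite first moment for a word metric on $H$. Either $H$ fixes a nontrivial conjugacy class, or the $n$th step of the $\mu$--random walk is atoroidal with probability tending to $1$ as $n\to\infty$.
\end{alphathm}

Passing to a finite index subgroup is necessary. If $\varphi\in\Aut(F_3)$ is atoroidal, then $\varphi*\varphi^{-1}$ and the swap of the two factors generate an infinite dihedral subgroup of $\Out(F_6)$ with no periodic class, and half of this subgroup consists of involutions. The next theorem needs neither this passage nor finite generation. It is modelled on the theorem of Abels, Margulis and Soifer for proximal matrices \cite{AMS}.

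\begin{alphathm}\label{th:B}
Let $H$ be any subgroup of $\Out(F_N)$. Either a finite index subgroup of $H$ fixes a nontrivial conjugacy class, or there is a finite set $\Sigma\subset H$ such that for every $g\in H$ some element of $g\Sigma$ is atoroidal.
\end{alphathm}

In the second case, if $H$ is finitely generated, atoroidal elements therefore make up a definite proportion of every large ball, for every finite generating set. One would like to bound the size of these balls in terms of $N$, as Mangahas does for surfaces. This is impossible.

\begin{alphathm}\label{th:C}
For all $N\ge4$ and $L\ge1$ there are $\varphi,\psi\in\IA_N(\ZZ/3)$ such that $\langle\varphi,\psi\rangle$ has no periodic nontrivial conjugacy class, but no word of length at most $L$ in $\varphi^{\pm1},\psi^{\pm1}$ is atoroidal.
\end{alphathm}

In these examples the simple random walk fails to be atoroidal with probability at least $cn^{-1/2}$. So the convergence in Theorem~\ref{th:A} is in general neither exponential nor uniform in $H$.

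Like Clay and Uyanik, we work upwards through invariant free factor systems, and the difficulty lies in the handle extensions $A*\ZZ$. There $H$ has two lifts to $\Aut(A)$, and a new periodic class appears exactly when the two lifts of an element are conjugate under $A$. Our main technical result, Theorem~\ref{th:induction}, says that two lifts of $H$ which are not conjugate rarely have conjugate values. When $H$ acts non-elementarily at the top level of $A$, we bound the length of a conjugator and apply a recurrence argument. Otherwise there is an invariant tree. Conjugators can then be long, as they are in Theorem~\ref{th:C}, and we compare axes combinatorially instead.

Two questions remain open here. We do not know whether the moment hypothesis in Theorem~\ref{th:A}, which is used only in Section~\ref{sec:nonel}, can be dropped. We also do not prove a generic form of Guerch's theorem.

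\medskip
\noindent{\bf Organization of paper.} Sections~\ref{sec:prelim} and~\ref{sec:walks} collect what we need about relative trees and random walks. Sections~\ref{sec:multi} and~\ref{sec:single} treat multi-edge and single-edge extensions and set up the induction. Lifts are compared in Section~\ref{sec:nonel} in the non-elementary case, and in Section~\ref{sec:tree} when there is an invariant tree. Section~\ref{sec:proofs} proves the three theorems.

\section{Outer automorphisms and relative trees}\label{sec:prelim}

\subsection{Extensions and sections}
For a free group $G$ of finite rank, let $\IA(G)<\Out(G)$ be the kernel of the action on $H_1(G;\ZZ/3)$. We use two facts.
\begin{enumerate}
\item[(F1)] A conjugacy class of elements or of free factors that is periodic under an element of $\IA(G)$ is fixed by it \cite[Theorems II.3.1 and II.4.1]{HM}.
\item[(F2)] Ascending chains of fixed subgroups of sets of automorphisms of $G$ terminate \cite{MV}. Hence every $S\subset G$ has a finite subset $S_0$ such that each automorphism fixing $S_0$ pointwise fixes $S$ pointwise.
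\end{enumerate}

\begin{assumption}\label{stand}
The sequence $1\to G\to E\to H\to1$ is exact, $H$ is countable, and $G$ is a nontrivial free group of finite rank. The induced map $H\to\Out(G)$ has image in $\IA(G)$, and $H$ fixes no nontrivial conjugacy class of $G$.
\end{assumption}

The basic example is the preimage $E$ in $\Aut(F_N)$ of a subgroup $H<\IA_N(\ZZ/3)$ with no fixed class. If $A$ is a nontrivial free factor of $G$ whose class is $H$--invariant, then its normalizer $E_A$ gives a sequence $1\to A\to E_A\to H\to1$ that again satisfies the assumption.

A \emph{section} is a homomorphism $H\to E$ splitting the sequence. Two sections define an \emph{affine action} of $H$ on $G$ by
\[h\cdot u=\sigma_1(h)\,u\,\sigma_2(h)^{-1}.\]
Let $Z(\sigma_1,\sigma_2)$ be the set of $h$ that have a fixed point. It is invariant under conjugation. The sections are \emph{equivalent} if $H$ has a fixed point, that is, if they are conjugate under $G$. We have
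\begin{equation}\label{eq:diff}
(h\cdot u')(h\cdot u)^{-1}=\sigma_1(h)\,u'u^{-1}\,\sigma_1(h)^{-1}.
\end{equation}
Thus an element that is atoroidal on $G$ has at most one periodic point. By (F1), all orbits are infinite if the sections are inequivalent.

\subsection{Free factor systems}
Fix a maximal $H$--invariant free factor system $\cF\neq\{[G]\}$, possibly empty. The subgroups whose classes lie in $\cF$, and their elements, are called \emph{peripheral}. By (F1), each class in $\cF$ is $H$--invariant. The pair $(G,\cF)$ is \emph{single-edge} if $G=A_1*A_2$ with $\cF=\{[A_1],[A_2]\}$, or if $G=A*\ZZ$ with $\cF=\{[A]\}$. The latter is the \emph{handle} case. Otherwise the pair is \emph{multi-edge}. Note that $G\ne\ZZ$, since $\IA(\ZZ)$ is trivial.

\subsection{Relative outer space}
Suppose $(G,\cF)$ is multi-edge. A \emph{Grushko tree} is a minimal simplicial metric $G$--tree with trivial edge stabilizers whose nontrivial vertex stabilizers are the peripheral subgroups. The closure $\cO$ of the space of Grushko trees is projectively compact \cite{Hor1}. Write $\|g\|_T$ for translation length. The group $H$ acts on the right, by $\|g\|_{Th}=\|hg\|_T$. We fix a Grushko tree $X$ with unit edges and put $\|g\|=\|g\|_X$.

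A map of trees has \emph{backtracking} at most $B$ if it sends each segment $[x,y]$ into the $B$--neighborhood of the segment between the images of $x$ and $y$. The following facts are standard; see \cite{Hor1,GH1}. An equivariant $L$--Lipschitz map from a Grushko tree $S$ to a tree in $\cO$ has backtracking at most $L\operatorname{vol}(S/G)$. If $T\in\cO$ has dense orbits, then its arc stabilizers are trivial, and for each $\epsilon>0$ some Grushko tree maps with backtracking less than $\epsilon$ to all trees near $T$.

The \emph{dual lamination} $L^2(T)$ is the intersection, over $\epsilon>0$, of the closures of the sets of axes of nonperipheral elements $g$ with $\|g\|_T\le\epsilon$. We call a tree \emph{free arational} if it is arational and relatively free in the sense of \cite{GH2}. Such a tree has dense orbits, and its nontrivial point stabilizers are the peripheral subgroups. Two such trees are \emph{equivalent} if there is an equivariant alignment-preserving bijection between them.

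\begin{theorem}[Guirardel--Horbez]\label{th:GH}
There is a countable hyperbolic graph $\ZF$ with an action of $H$, and an equivariant map from Grushko trees to $\ZF$, with the following properties.
\begin{enumerate}
\item An element is loxodromic if and only if it is fully irreducible relative to $\cF$ and has no periodic nonperipheral class. The group $H$ contains such an element.
\item The boundary $\partial\ZF$ is the set of equivalence classes of free arational trees. Suppose Grushko trees converge to $T\in\cO$. Their images converge to $[T]$ if $T$ is free arational, and have no accumulation point in $\partial\ZF$ otherwise.
\item Inequivalent free arational trees have disjoint dual laminations. Moreover, no ray of $X$ has bounded image in both of them.
\end{enumerate}
\end{theorem}

Items (1) and (2) are Theorems 2, 4 and 5 of \cite{GH2}. Their hypotheses hold because, by (F1) and the maximality of $\cF$, no proper relative free factor has finite $H$--orbit. Item (3) is Theorem $3'$ of \cite{GH1}, together with the fact from \cite[Section 4]{GH1} that the limit leaves of a ray with bounded image in $T$ lie in $L^2(T)$.

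\subsection{Attracting trees}\label{sub:tiles}
Let $\varphi\in H$ be loxodromic, with lift $\Phi\in E$. It has a train track representative on a Grushko tree $X_\varphi$, with primitive transition matrix $M$ \cite{BH,FM}. The associated limit tree $T=T_\varphi$ \cite{GJLL} is free arational by Theorem~\ref{th:GH}(2), and $T_\varphi$ and $T_{\varphi^{-1}}$ represent the two fixed points of $\varphi$ in $\partial\ZF$. The element $\Phi$ acts on $T$ as a homothety of ratio greater than $1$, so it has a unique fixed point, its \emph{center}, in the completion $\overline T$. In particular:
\begin{enumerate}
\item[(T0)] A lift of a loxodromic element normalizes at most one peripheral subgroup.
\end{enumerate}

There is an equivariant surjection $\pi\colon X_\varphi\to T$, isometric on edges, that intertwines the train track map with $\Phi$. A \emph{tile of level $n$} is a segment $\Phi^{-n}\pi(e)$ with $e$ an edge. Each tile is subdivided into tiles of the next level according to $M$, and finitely many tiles of any given level cover any given segment. Since $M$ is primitive, every arc contains, for large $n$, tiles of level $n$ from every $G$--orbit. This has three consequences.
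\begin{enumerate}
\item[(T1)] Finitely many $G$--translates of any arc cover any segment.
\item[(T2)] Every arc $J$ contains disjoint, coherently oriented arcs $J'$ and $gJ'$ with $g\in G$. Then $0<\|g\|_T\le|J|$.
\item[(T3)] Every tree equivalent to $T$ is a rescaling of $T$.
\end{enumerate}
For (T3), the vectors $v_n$ of lengths of level $n$ tiles in the other metric satisfy $v_n=Mv_{n+1}$. By Perron--Frobenius they are a fixed multiple of the original ones, and these lengths determine the metric.

\section{Random walks and rare sets}\label{sec:walks}

Let $\mu$ be an admissible measure on $H$, let $(s_t)_{t\in\ZZ}$ be independent with law $\mu$, and put $w_n=s_n\cdots s_1$. A set $Z\subset H$ is \emph{rare} if $\mu^{*n}(Z)\to0$. The following are known.
\begin{enumerate}
\item[(R1)] Cosets of infinite index subgroups are rare. Indeed, the induced chain on cosets is irreducible and preserves an infinite measure, so it is not positive recurrent.
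\item[(R2)] If $\chi\colon H\to\RR$ is a nonzero homomorphism, then $\{|\chi|\le C\}$ is rare for every $C$, by the Kolmogorov--Rogozin inequality.
\item[(R3)] Suppose $H$ acts on a countable hyperbolic graph \emph{non-elementarily}, meaning with two independent loxodromics. Then $s_1\cdots s_no$ converges almost surely to a boundary point with nonatomic law. For every $C$, the elements of stable translation length at most $C$ form a rare set \cite[Theorems 1.1 and 1.4]{MT}.
\end{enumerate}

\begin{lemma}\label{lem:switch}
Let $Z\subset H$ be invariant under conjugation. Suppose that for every $\epsilon>0$ there are a finitely supported probability measure $\nu$ and a finite union $Y$ of infinite index subgroups such that $\nu\{x: gx\in Z\setminus Y\}\le\epsilon$ for all $g\in H$. Then $Z$ is rare.
\end{lemma}

\begin{proof}
Choose $d$ with $\mu^{*d}(1)>0$. Each element lies in $\supp\mu^{*k}$ for all large $k$ in some residue class modulo $d$. After conditioning $\nu$, which replaces $\epsilon$ by $d\epsilon$, we may therefore write $\mu^{*k}=p\nu+(1-p)\nu'$ with $p>0$ and $\nu'$ a probability measure.

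Generate the walk in blocks of $k$ steps, each drawn from $\nu$ with probability $p$. For suitable $m$, with probability at least $1-\epsilon$ one of the first $m$ blocks is drawn from $\nu$. Condition on the index of the first such block $x$. Then $w_n=axb$ with $a,x,b$ independent, and $w_n$ is conjugate to $bax$. The probability that $bax\in Z\setminus Y$ is at most $d\epsilon$. The probability that $bax\in Y$ tends to $0$, by (R1) applied to $a$. Hence $\limsup\mu^{*n}(Z)\le(d+1)\epsilon$.
\end{proof}

\section{Multi-edge extensions}\label{sec:multi}

Throughout this section $(G,\cF)$ is multi-edge. In the absolute case the next lemma follows from the continuous pairing between trees and currents. No such pairing exists in the relative case \cite{GH1}, so we argue directly.

\begin{lemma}\label{lem:transverse}
Let Grushko trees $S_n$ and $S'_n$ converge to inequivalent free arational trees $T$ and $T'$. There is $c>0$ such that $\|g\|_{S_n}+\|g\|_{S'_n}\ge c\|g\|$ for all large $n$ and all $g\in G$.
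\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are nonperipheral $g_n$ with $\|g_n\|_{S_n}+\|g_n\|_{S'_n}=o(\|g_n\|)$. Choose equivariant maps from $X$ to $S_n$ and $S'_n$ such that the distances between images of vertices converge to the corresponding distances in $T$ and $T'$. Their backtracking is uniformly bounded. Averaging over a period of the axis of $g_n$ gives paths $\gamma_n\subset X$ with $|\gamma_n|\to\infty$ whose images in $S_n$ and $S'_n$ have diameter at most a constant $C$.

Pass to a subsequence so that, for each $i$, the $G$--orbit of the $i$th edge of $\gamma_n$ is eventually constant, and the orbit of the $i$th turn either is eventually constant or \emph{escapes}, taking each value only finitely often. Escaping turns occur at peripheral vertices. If only finitely many indices escape, translates of the tails of $\gamma_n$ converge to a ray with bounded image in $T$ and $T'$. This contradicts Theorem~\ref{th:GH}(3).

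So let $x_1^n,x_2^n,\dots$ be the vertices of the escaping turns. For large $n$, the segment $[x_k^n,x_{k+1}^n]$ is a translate of a fixed segment $[v_k,v'_k]$. Peripheral vertices have canonical images in all our trees. In any fixed Grushko tree, the geodesic from $x_1^n$ to $x_m^n$ passes through $x_2^n,\dots,x_{m-1}^n$ for large $n$, because the turns escape and edge stabilizers are trivial. Apply this in a Grushko tree that maps to the $S_n$ with backtracking less than $\epsilon$. It gives
\[\sum_{k<m}d_T(v_k,v'_k)\le C+2m\epsilon.\]
Letting $\epsilon\to0$ and then $m\to\infty$ shows that $d_T(v_k,v'_k)\to0$. The same holds in $T'$.

A product of nontrivial elements fixing $v_k$ and $v'_k$ is nonperipheral, and its translation lengths in $T$ and $T'$ tend to $0$. Translates of the axes of these products through a common edge accumulate on a leaf of $L^2(T)\cap L^2(T')$. This again contradicts Theorem~\ref{th:GH}(3).
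\end{proof}

Put $\Lambda(h)=\sup\|hg\|/\|g\|$, the supremum being over nonperipheral $g$. This function is submultiplicative and at least $1$, and it is the least Lipschitz constant of an equivariant map $X\to Xh$ \cite{FM}. If $Xh_n/c_n$ converges in $\cO$, then $\Lambda(h_n)/c_n$ is bounded away from $0$ and $\infty$. So the trees $Xh/\Lambda(h)$ lie in a compact subset of $\cO$. Theorem~\ref{th:GH}(2) and Lemma~\ref{lem:transverse} now give the following.

\begin{corollary}\label{co:transverse}
If $Xh_n$ converges to a point of $\partial\ZF$, then $\Lambda(h_n)\to\infty$ and all limit points of $Xh_n/\Lambda(h_n)$ are free arational. If $Xh'_n$ converges to a different point, there is $c>0$ such that for all large $n,m$ and all $g\in G$,
\[\frac{\|h_ng\|}{\Lambda(h_n)}+\frac{\|h'_mg\|}{\Lambda(h'_m)}\ge c\|g\|.\]
\end{corollary}

\begin{proposition}\label{prop:dichotomy}
Either $H$ acts non-elementarily on $\ZF$, or there is a loxodromic $\varphi\in H$ such that the action of $G$ on $T_\varphi$ extends to an action of $E$ by homotheties.
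\end{proposition}

\begin{proof}
Let $\varphi$ be loxodromic and suppose the action is elementary. Then $H$ fixes one of the two fixed points of $\varphi$, or preserves the pair. In the first case we conclude by (T3), after possibly inverting $\varphi$. It remains to exclude an element $h$ exchanging the two points. By (T3), $h$ exchanges $T=T_\varphi$ and $T'=T_{\varphi^{-1}}$ up to scale, so $h^2$ rescales both by the same factor. By Lemma~\ref{lem:transverse}, $\|g\|_T+\|g\|_{T'}$ is bounded below on nonperipheral elements. The factor is therefore $1$.

The tree $T$ has finitely many $G$--orbits of directions at branch points \cite{GL}. So some lift $k$ of a positive power of $h^2$ is an isometry fixing such a direction, and hence an arc $J$. If $g\in G$ and $gJ\cap J$ is an arc, then the commutator $[k,g]\in G$ fixes an arc and is trivial (compare \cite{KL}). By (T2) there are such $g$ with $\|g\|_T$ positive and arbitrarily small. Their classes are $h$--periodic, hence fixed by $h$. Thus $\|g\|_{T'}$ is a constant multiple of $\|g\|_T$ and is small too, a contradiction.
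\end{proof}

In the second case the ratios of the homotheties define a nontrivial homomorphism $\lambda\colon H\to\RR_{>0}$, and we put $\beta(h)=|\log\lambda(h)|$. In the first case let $\beta(h)$ be the stable translation length on $\ZF$. In both cases $\beta$ is a class function and $\beta(h^k)=|k|\beta(h)$.

\begin{lemma}\label{lem:beta}
The sets $\{\beta\le C\}$ are rare. If $\beta(h)>0$, then $h$ has no periodic nonperipheral class. If a subgroup $K<H$ fixes a nonperipheral class, then $\beta$ is bounded on each coset of $K$.
\end{lemma}

\begin{proof}
In the homothety case use (R2) and the fact that nonperipheral elements are hyperbolic in $T_\varphi$. In the non-elementary case the first two claims are (R3) and Theorem~\ref{th:GH}(1). For the third it suffices to show that $K$ has bounded orbits in $\ZF$. A group with unbounded orbits in a hyperbolic space has a limit point, so otherwise some $Xk_n$ with $k_n\in K$ would converge to the boundary. The fixed class would be elliptic in every limit of $Xk_n/\Lambda(k_n)$, contrary to Corollary~\ref{co:transverse}.
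\end{proof}

\section{Single-edge extensions}\label{sec:single}

\subsection{Turns}
Suppose $(G,\cF)$ is single-edge, with Bass--Serre tree $T$. The group $E$ acts on $T$. Since $H$ acts trivially on $H_1(G;\ZZ/3)$, it preserves each $G$--orbit of oriented edges. The group $G$ acts simply transitively on edges, so the stabilizer in $E$ of an edge $e$ is the image of a section $\sigma_e$.

A \emph{turn} is a pair of distinct edges at a vertex $v$, and $H$ acts on the $G$--orbits of turns. A turn $\{e,ae\}$ with $a\in G_v$ determines the classes of $a^{\pm1}$. In the handle case there are also \emph{mixed} turns $\{e_1,ae_2\}$, where $e_1$ and $e_2$ are a fixed incoming and a fixed outgoing edge at $v$, and $a\in A=G_v$. The $G$--orbits of mixed turns form a copy of $A$, on which $H$ acts by the affine action of the sections $\sigma_{e_1},\sigma_{e_2}$ of $E_A$. Let $Z_{\rm handle}=Z(\sigma_{e_1},\sigma_{e_2})$, computed in $E_A$. Outside the handle case put $Z_{\rm handle}=\emptyset$.

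The next lemma is a version for subgroups of \cite[Proposition 4.1]{CU}.

\begin{lemma}\label{lem:turns}
Let $K<H$ fix no nontrivial peripheral class. Then at most one $G$--orbit of turns has finite $K$--orbit, and any such orbit is mixed and is fixed by $K$. If there is none, $K$ fixes no nontrivial class of $G$. If there is one, the classes fixed by $K$ are the powers of a single nontrivial class.
\end{lemma}

\begin{proof}
The first claim follows from (F1) and \eqref{eq:diff}. If $K$ fixes a nontrivial class, then the finitely many orbits of turns crossed by its axis are permuted by $K$. They all coincide with the orbit of one mixed turn $\{e_1,ae_2\}$. A line with this property is determined by any one of its edges, so it is a translate of the axis of the element $g$ taking $e_1$ to $ae_2$. Conversely, if $K$ fixes this orbit, then $\sigma_{e_1}(K)$ fixes $e_1$ and $ge_1$, and so commutes with $g$.
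\end{proof}

Taking $K=H$ shows that $\sigma_{e_1}$ and $\sigma_{e_2}$ are inequivalent in $E_A$. The following consequence holds whether $(G,\cF)$ is single-edge or not.

\begin{lemma}\label{lem:localize}
Suppose $K<H$ fixes a nontrivial class and is normalized by an element $y$ that is atoroidal on $G$. Then there is a class function $\beta\ge0$ on $H$, with $\beta(h^k)=|k|\beta(h)$ and with rare sublevel sets, that is bounded on each coset of $K$.
\end{lemma}

\begin{proof}
Among the $H$--invariant free factors carrying a nontrivial $K$--fixed class, choose $G'$ of least rank. Let $\cF'$ be a maximal proper invariant system in $G'$. The nontrivial $K$--fixed classes of $G'$ are nonperipheral and are permuted by $y$. If $(G',\cF')$ were single-edge, they would be the powers of one class by Lemma~\ref{lem:turns}, and that class would be $y$--periodic. So the pair is multi-edge, and Lemma~\ref{lem:beta} applies to it.
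\end{proof}

\subsection{The induction}

\begin{theorem}\label{th:induction}
Under Assumption~\ref{stand}, let $H$ be finitely generated and let $\mu$ be admissible with finite first moment. Then:
\begin{enumerate}
\item[(i)] the elements of $H$ that are not atoroidal on $G$ form a rare set;
\item[(ii)] $Z(\sigma_1,\sigma_2)$ is rare for any two inequivalent sections.
\end{enumerate}
\end{theorem}

We argue by induction on the rank of $G$. From here to the end of Section~\ref{sec:tree} we assume the theorem for all peripheral subgroups, fix inequivalent sections $\sigma_1,\sigma_2$, and write $Z=Z(\sigma_1,\sigma_2)$.

\begin{lemma}\label{lem:part i}
Statement \textup{(i)} holds for $G$. In the single-edge case, for $h$ outside a rare set, no lift of a nontrivial power of $h$ fixes two edges of $T$.
\end{lemma}

\begin{proof}
Outside a rare set, $h$ is atoroidal on every peripheral subgroup. In the multi-edge case apply Lemma~\ref{lem:beta}. In the single-edge case $Z_{\rm handle}$ is rare by induction, and we apply Lemma~\ref{lem:turns} to $\langle h\rangle$.
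\end{proof}

\begin{lemma}\label{lem:descent}
Suppose $\sigma_i(H)$ normalizes a peripheral subgroup $A_i$ for $i=1,2$. Suppose that for $h$ outside a rare set, every fixed point $u$ of $h$ satisfies $uA_2u^{-1}=A_1$. Then $Z$ is rare.
\end{lemma}

\begin{proof}
This is immediate if $A_1$ and $A_2$ are not conjugate. Otherwise conjugate $\sigma_2$ so that $A_1=A_2=A$. The fixed points in question then lie in $A$, and we apply (ii) to $E_A$.
\end{proof}

\section{Comparing sections in the non-elementary case}\label{sec:nonel}

\begin{proposition}\label{prop:nonel}
If $(G,\cF)$ is multi-edge and $H$ acts non-elementarily on $\ZF$, then $Z$ is rare.
\end{proposition}

Fix a triple of distinct points in the Gromov boundary of $X$. For $\Phi\in E$ let $o_\Phi$ be the median of its image under $\Phi$. Put $o=o_1$ and $\delta(\Phi)=d(o,o_\Phi)$. For $u\in G$ we have $o_{u\Phi}=uo_\Phi$, and we write $|u|=\delta(u)$. There is a $\Phi$--equivariant $\Lambda(\Phi)$--Lipschitz map $X\to X$. By bounded backtracking it preserves medians up to an error $C\Lambda(\Phi)$. Therefore
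\begin{equation}\label{eq:delta}
d(o_\Phi,o_{\Phi\Psi})\le C\Lambda(\Phi)(\delta(\Psi)+1)\qquad\text{for all }\Phi,\Psi\in E.
\end{equation}

The next proof rests on an almost additivity estimate in the spirit of \cite{GK}.

\begin{lemma}\label{lem:hair}
For every section $\sigma$, almost surely $\sup_n\delta(\sigma(w_n))/\Lambda(w_n)<\infty$.
\end{lemma}

\begin{proof}
Put $a=\log\Lambda$ and $v_m=s_0s_{-1}\cdots s_{1-m}$. By (R3) and independence, $Xw_n$ and $Xv_m^{-1}$ converge almost surely to distinct points of $\partial\ZF$. Choose a nonperipheral $g_m$ with $\|v_mg_m\|\ge\Lambda(v_m)\|g_m\|/2$, and apply Corollary~\ref{co:transverse} to $g=v_mg_m$. Its second term is at most $2\|g\|/\Lambda(v_m^{-1})$, which is $o(\|g\|)$. So $\Lambda(w_nv_m)\ge(c/4)\Lambda(w_n)\Lambda(v_m)$ for large $n$ and $m$. When $n$ or $m$ is bounded, submultiplicativity gives a similar inequality. Hence
\[D=\sup_{n,m\ge0}\bigl(a(w_n)+a(v_m)-a(w_nv_m)\bigr)\]
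is almost surely finite.

Let $\theta$ be the shift. Submultiplicativity gives $D\circ\theta\le D+a(s_1)+a(s_1^{-1})$, and the last two terms are integrable. By the ergodic theorem and Poincar\'e recurrence, $D\circ\theta^t=o(t)$ almost surely. By the definition of $D$,
\begin{equation}\label{eq:add}
a(s_n\cdots s_{t+1})\le a(w_n)-a(w_t)+D\circ\theta^t\qquad(0\le t\le n).
\end{equation}

Next, $a(w_t)$ grows linearly. Since $a(w_t)\to\infty$, there are $D_0$ and $t_0$ such that the event
\[\{D\le D_0\text{ and }a(w_t)\ge D_0+1\text{ for all }t\ge t_0\}\]
has positive probability. The shift visits it along a sequence of times of positive density spaced at least $t_0$ apart. By \eqref{eq:add}, $a(w_t)$ increases by at least $1$ from each of these times to the next. So Kingman's limit $\kappa=\lim a(w_t)/t$ is positive.

By \eqref{eq:delta}, $\log(\delta(\sigma(h))+1)$ is at most linear in the word length of $h$. Thus $\delta(\sigma(s_t))+1=e^{o(t)}$ almost surely. Telescoping \eqref{eq:delta} and using \eqref{eq:add},
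\[\delta(\sigma(w_n))\le C\sum_{t=1}^n\Lambda(s_n\cdots s_{t+1})\bigl(\delta(\sigma(s_t))+1\bigr)\le C\Lambda(w_n)\sum_{t\ge1}e^{-\kappa t+o(t)}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:short}
For every $\epsilon>0$ there is $R$ such that, for large $n$, the probability that $w_n$ has a fixed point $u$ with $|u|>R$ is at most $\epsilon$.
\end{lemma}

\begin{proof}
Let $c(h)$ be the largest constant such that
\[\frac{\|hg\|}{\Lambda(h)}+\frac{\|h^{-1}g\|}{\Lambda(h^{-1})}\ge c(h)\|g\|\qquad\text{for all }g\in G.\]
We first show that $1/c(w_n)$ is bounded in probability. Put $m=\lfloor n/2\rfloor$ and $h_n=v_{n-m}w_m$, which has the law of $w_n$. The pair $(w_m,h_n)$ has the law of $(w_m,w_n)$, and $(v_{n-m},h_n)$ has the law of $(v_{n-m},v_n)$. So $Xh_n$ and $Xh_n^{-1}$ converge in probability to $\lim Xw_k$ and $\lim Xv_k^{-1}$, which are distinct. Every subsequence has a further subsequence along which this convergence is almost sure. Along it $\liminf c(h_n)>0$ by Corollary~\ref{co:transverse}, which proves the claim.

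Now suppose $h\cdot u=u$. With $\Phi=\sigma_1(h)$ this reads $\Phi u=u\sigma_2(h)$, so
\[d(o_\Phi,o_{\Phi u})\le\delta(\sigma_1(h))+|u|+\delta(\sigma_2(h)).\]
There is a fixed finite subset of $G$ that contains, for every $u$, an element $b$ with $\|ub\|\ge|u|-C$. The element $\Phi ub\Phi^{-1}$ moves $o_\Phi$ to $o_{\Phi ub}$. By \eqref{eq:delta},
\[\|h(ub)\|\le|u|+\delta(\sigma_1(h))+\delta(\sigma_2(h))+C'\Lambda(h).\]
The same holds for $h^{-1}$. Consequently
\[c(h)(|u|-C)\le\Bigl(\frac1{\Lambda(h)}+\frac1{\Lambda(h^{-1})}\Bigr)|u|+2C'+\sum_{i,\pm}\frac{\delta(\sigma_i(h^{\pm1}))}{\Lambda(h^{\pm1})}.\]
Take $h=w_n$. The coefficient of $|u|$ on the right tends to $0$ in probability. The last sum is bounded in probability, by Lemma~\ref{lem:hair} for $\mu$ and for the reflected measure. The lemma follows.
\end{proof}

The final step is a variant of the stationary measure argument of \cite{Hor2}.

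\begin{proof}[Proof of Proposition~\ref{prop:nonel}]
Suppose $Z$ is not rare. By Lemma~\ref{lem:part i}, along a subsequence the event that $w_n$ is atoroidal and lies in $Z$ has probability bounded below. On this event let $u_n$ be the unique fixed point of $w_n$.

The affine action extends continuously to the compactification $\Omega=G\cup\partial G$, with $h$ acting on $\partial G$ through $\sigma_1(h)$. Let $m_n$ be the law, restricted to our event, of $u_n$ together with the periodic sequence $s_1,\dots,s_n,s_1,\dots$. This is a measure on $\Omega\times H^{\mathbb N}$. Rotating the word $w_n$ preserves both its law and the event. So $m_n$ is invariant under the continuous map
\[F(\xi,s_1,s_2,\dots)=(s_1\cdot\xi,s_2,s_3,\dots).\]
The $m_n$ are tight. A weak limit $m$ is nonzero and $F$--invariant, and its second marginal is at most $\mu^{\otimes\mathbb N}$.

The closure of $\{u:|u|\le R\}$ in $\Omega$ lies in the union $\Omega_0$ of $G$ and the boundaries of the peripheral subgroups. By Lemma~\ref{lem:short}, $m$ is concentrated on $\Omega_0\times H^{\mathbb N}$. These boundaries are disjoint, so $\Omega_0$ maps equivariantly to the countable set consisting of the elements of $G$ and the peripheral subgroups. Choose a point $q$ of this set such that the event $U$ that $\xi$ maps to $q$ has positive mass. Since $m$ is finite and invariant, $m(U\cap F^{-t}U)$ does not tend to $0$. But it is at most $\mu^{*t}(\Stab q)$. By (R1), $q$ has finite orbit.

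The affine action on $G$ has no finite orbit, so $q$ is a peripheral subgroup $A_1$. A power of a loxodromic element fixes every point of the orbit of $q$, so by (T0) the group $\sigma_1(H)$ normalizes $A_1$. Symmetrically, $\sigma_2(H)$ normalizes a peripheral subgroup $A_2$. Outside a rare set $h$ is loxodromic, and then $A_i$ is the only peripheral subgroup normalized by $\sigma_i(h)$. Lemma~\ref{lem:descent} now shows that $Z$ is rare, a contradiction.
\end{proof}

\section{Comparing sections on an invariant tree}\label{sec:tree}

In the remaining cases $E$ acts by homotheties on a tree $T$. In the \emph{simplicial case} $T$ is the Bass--Serre tree of a single-edge pair, and $\lambda=1$. In the \emph{real case} it is the tree $T_\varphi$ of Proposition~\ref{prop:dichotomy}. In both cases $G$ has trivial arc stabilizers. We write $\|k\|$ in this section for the translation length on $T$ of an isometry $k\in E$, and $\Fix$ for pointwise stabilizers in $E$.

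\begin{proposition}\label{prop:tree}
In the simplicial case and in the real case, $Z$ is rare.
\end{proposition}

\subsection{Lines and runs}

\begin{lemma}\label{lem:fix}
Every line or open ray $r\subset T$ contains a segment $I$ with $\Fix(I)=\Fix(r)$.
\end{lemma}

\begin{proof}
Take an arc $J\subset r$, an edge in the simplicial case, and let $S$ be the set of $g\in G$ for which $gJ\cap r$ is nondegenerate. The translates $gJ$ with $g\in S$ cover $r$; in the real case this is (T1). An element of $\Fix(J)$ that fixes a subarc of $gJ$ commutes with $g$, because the commutator lies in $G$ and fixes an arc. Conversely, if it commutes with $g$, it fixes $gJ$. Choose $S_0\subset S$ by (F2), and let $I$ contain $J$ and a subarc of $gJ\cap r$ for each $g\in S_0$.
\end{proof}

\begin{lemma}\label{lem:powers}
For each segment $I$ there is $C(I)$ such that $|I\cap\operatorname{Axis}(k)|\le C(I)\|k\|$ for every hyperbolic isometry $k\in E$. In the real case one constant $C_0$ works for all subsegments of tiles.
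\end{lemma}

\begin{proof}
The simplicial case is clear. In the real case the second claim implies the first. If it fails, then after conjugating by elements of $\langle G,\Phi\rangle$ we find a fixed tile $J$ contained in the axes of isometries $k_n$ with $\|k_n\|\to0$. By (T2) there are elements $g\in G$, with $\|g\|$ positive and arbitrarily small, that translate a subarc of $J$ along $J$. For each of them and large $n$, the commutator $[g,k_n]\in G$ fixes an arc. It is therefore trivial, and $g$ preserves the axis of $k_n$. The stabilizer of a line in $G$ is abelian, so all these $g$ lie in one maximal cyclic subgroup. This contradicts the smallness of their translation lengths.
\end{proof}

Fix one or two hyperbolic isometries in $E$, and let $\cL$ be the set of $E$--translates of their axes. By Lemma~\ref{lem:powers}, the translation lengths of hyperbolic isometries with axis $\ell\in\cL$ are bounded below. So $\Stab(\ell)$ acts on $\ell$ as a discrete group of isometries. Let $\tau(\ell)$ be the least translation length; then $\tau(e\ell)=\lambda(e)\tau(\ell)$ for $e\in E$. The next lemma is a bounded projection property of the kind used in \cite{BBF}.

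\begin{lemma}\label{lem:overlap}
There is $B\ge1$ such that $|\ell\cap\ell'|\le B\tau(\ell)$ for all distinct $\ell,\ell'\in\cL$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fix} and periodicity, there is $C_1$ such that every segment of length $C_1\tau(\ell)$ in $\ell\in\cL$ has pointwise stabilizer $\Fix(\ell)$. Let $k$ and $k'$ realize $\tau(\ell)$ and $\tau(\ell')$, and suppose $\tau(\ell')\le\tau(\ell)$. If $|\ell\cap\ell'|\ge(C_1+4)\tau(\ell)$, then the commutator of $k$ and $k'$ fixes such a segment, and so fixes $\ell$. Then $k'$ preserves $\ell$, which forces $\ell'=\ell$.

Hence $|\ell\cap\ell'|<(C_1+4)\tau(\ell)$, and $\ell\cap\ell'$ lies in an $E$--translate of one of at most two fixed segments. The inequality of Lemma~\ref{lem:powers} is invariant under $E$. It gives $|\ell\cap\ell'|\le B\tau(\ell')\le B\tau(\ell)$.
\end{proof}

Fix $R>2B$, with $R>2C_0$ in the real case. A \emph{run} of an interval $r\subset T$ is a line $\ell\in\cL$ whose \emph{label} $|\ell\cap r|/\tau(\ell)$ exceeds $R$. We identify it with $\ell\cap r$ when convenient. By Lemma~\ref{lem:overlap}, no run is covered by two others. So the runs of an oriented interval are linearly ordered, and each point lies in at most two of them.

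A segment $I$ has only finitely many runs, because their lengths are bounded below. This is clear in the simplicial case. In the real case, cut $I$ into finitely many subsegments of tiles. Since $R>2C_0$, each run contains one of these pieces.

An \emph{axis} of $W\in E$ is an invariant line or open ray on which $W$ acts without fixed points, oriented in the direction of motion. An axis with a run of finite label is the only axis of $W$. For isometries this is standard. If $\lambda(W)\neq1$, every axis issues from the center of $W$, and translates of the run accumulate there. So the center lies in $\overline T\setminus T$. Any two rays from such a point share an initial segment, and two invariant rays that do so coincide.

\begin{lemma}\label{lem:axis}
Let $k\in E$ be a hyperbolic isometry with axis $\ell\in\cL$ and repelling and attracting ends $\ell^-,\ell^+$. Let $I\subset\ell$ be a segment. There is $j_0$ with the following property. Suppose $\gamma\in E$ and the ends $\gamma\ell^+$ and $\gamma^{-1}\ell^-$ project to points $p,q\in I$. Then for $j\ge j_0$ the element $W=\gamma k^j$ has an axis $r$ with $r\cap\ell=[k^{-j}q,p]$. The labels of the runs of $r$, starting at $\ell$ and stopping just before $W\ell$, form a finite list
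\[(a_j,U),\qquad a_j=d(k^{-j}q,p)/\tau(\ell),\]
where the list $U$ does not depend on $j$.
\end{lemma}

\begin{proof}
The hypothesis implies $\gamma\ell\ne\ell$. Let $\Delta$ be the line from $\ell^-$ to $\gamma\ell^+$. Then $\Delta\cap\ell=(\ell^-,p]$ and $\Delta\cap\gamma\ell=[\gamma q,\gamma\ell^+)$. Choose $j_0$ so that $k^{-j}q$ precedes $p$ and $a_j>2R$ for $j\ge j_0$. Let $x$ be the midpoint of $[k^{-j}q,p]$.

By Lemma~\ref{lem:overlap}, $x$ precedes $\gamma q$ on $\Delta$ and $Wx$ follows $p$. Thus $[x,Wx]\subset\Delta$ begins with $[x,p]$ and ends with $W[k^{-j}q,x]$. Its $\langle W\rangle$--translates concatenate without backtracking to an axis $r$, and $r\cap\ell=[k^{-j}q,p]$.

No line of $\cL$ other than $\ell$ contains $[x,p]$, and none other than $\gamma\ell$ contains $W[k^{-j}q,x]$. So the runs of $r$ strictly between $\ell$ and $W\ell=\gamma\ell$ lie in the interior of $[x,Wx]$. They are exactly the runs of $\Delta$ other than $\ell$ and $\gamma\ell$, with the same labels, and $\Delta$ does not depend on $j$.
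\end{proof}

\begin{lemma}\label{lem:cyclic}
For $i=1,2$ let $U^i$ be a finite list of real numbers, and let $j\mapsto a^i_j$ be an injective real-valued function. For at most two values of $j$ is $(a^1_j,U^1)$ carried to $(a_j^2,U^2)$ by a nontrivial cyclic rotation of positions.
\end{lemma}

\begin{proof}
Suppose this happens for three values $j,k,l$. Index positions by $\ZZ/n$ with the variable entry at $0$, and let $\rho_j,\rho_k,\rho_l\ne0$ be the rotations, so that position $x+\rho$ of the first list matches position $x$ of the second. Comparing multisets, $\delta_{a^1_j}-\delta_{a^2_j}$ is the same for the three values. By injectivity it is zero, so we may drop the superscript from $a$.

Let $f_i$ be the indicator function of the nonzero positions where $U^i$ has entry $a_j$. The values $k$ and $l$ give
\[f_1(\,\cdot+\rho_k)=f_2=f_1(\,\cdot+\rho_l),\]
so $f_1$ and $f_2$ are invariant under $d=\rho_k-\rho_l$. The value $j$ gives $f_1(\,\cdot+\rho_j)+\delta_{-\rho_j}=f_2+\delta_0$. Hence the nonzero function $\delta_{-\rho_j}-\delta_0$ is $d$--invariant, and $d=0$. But then the entry of $U^1$ at $\rho_k=\rho_l$ equals both $a_k$ and $a_l$, a contradiction.
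\end{proof}

\subsection{Tame sections}
Call a section $\sigma$ \emph{tame} if $\sigma(H)$ fixes a point of $\overline T$ or, in the simplicial case, preserves a line. Otherwise call it \emph{wild}.

\begin{lemma}\label{lem:tame}
If $\sigma_1$ and $\sigma_2$ are both tame, then $Z$ is rare.
\end{lemma}

\begin{proof}
In the real case let $\sigma_i(H)$ fix $x_i$. Outside a rare set $\lambda(h)\ne1$, and then any fixed point $u$ of $h$ maps $x_2$ to $x_1$. If such a $u$ exists, the stabilizer $G_{x_1}$ is nontrivial, since otherwise $u\sigma_2u^{-1}=\sigma_1$. It is therefore peripheral, and Lemma~\ref{lem:descent} applies.

In the simplicial case we discard the rare set of Lemma~\ref{lem:part i}. Suppose $\sigma_i(H)$ preserves a line $r_i$. Then $\sigma_i(h)$ translates it nontrivially, since otherwise its square would fix it pointwise. Suppose instead that $\sigma_i(H)$ has a nonempty fixed set $r_i$, necessarily an edge or a vertex. Then $r_i$ is the whole fixed set of $\sigma_i(h)$ for $h$ outside a rare set. For an edge this is Lemma~\ref{lem:part i}. For a vertex $v$, it is the inductive hypothesis in $E_{G_v}$ applied to $\sigma_i$ and $\sigma_e$, where $e$ runs over representatives of the $G_v$--orbits of edges at $v$.

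So outside a rare set, any fixed point $u$ of $h$ maps $r_2$ to $r_1$. If these are vertices, apply Lemma~\ref{lem:descent}. If they are edges or lines, the stabilizer of $r_1$ in $G$ is trivial. Indeed, a nontrivial one would be cyclic and normalized by $\sigma_1(H)$, giving a periodic class. Then $u\sigma_2u^{-1}=\sigma_1$, which is excluded.
\end{proof}

\begin{lemma}\label{lem:bounded labels}
If $\sigma$ is tame, the finite labels of runs on axes of elements of $\sigma(H)$ are bounded.
\end{lemma}

\begin{proof}
In the simplicial case there is at most one such axis, and it has finitely many runs up to a translation. In the real case let $\sigma(H)$ fix $x$, and suppose $\sigma(h)$ has an axis $r$ with a run of finite label. Then $\lambda(h)\ne1$, the ray $r$ issues from $x$, and $x\notin T$. As there is only one direction at $x$, the homothety $\sigma(\varphi)$ has an axis $r_0$ issuing from $x$, and $r_0$ shares an initial segment with $r$. A power of $\sigma(h)$ moves the run into this segment. Finally, $r_0$ has finitely many runs up to $\sigma(\varphi)$.
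\end{proof}

\subsection{Wild sections}

\begin{lemma}\label{lem:wild}
There is $y\in\ker\lambda$ such that $\sigma_i(y)$ is hyperbolic for each $i$ for which $\sigma_i$ is wild. In the simplicial case $y$ can be chosen atoroidal on $G$.
\end{lemma}

\begin{proof}
Let $\sigma$ be wild. In the simplicial case $\sigma(H)$ contains a hyperbolic element, since $H$ is finitely generated. It either acts non-elementarily, or fixes an end and has a nonzero Busemann homomorphism. By (R2) and (R3) the elements with elliptic image form a rare set. We conclude with Lemma~\ref{lem:part i}.

In the real case put $K=\ker\lambda$. We claim that $\sigma(K)$ contains a hyperbolic element. If not, it fixes a point of $\overline T$ or a unique end. Suppose it fixes a point. Its fixed set is a complete $\sigma(H)$--invariant subtree, so it contains the center $x$ of $\sigma(\varphi)$. The abelian group $H/K$ acts on this subtree, and therefore fixes $x$. This contradicts wildness.

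Suppose instead that $\sigma(K)$ fixes a unique end. The open ray $r$ from $x$ to that end is $\sigma(\varphi)$--invariant, and each element of $\sigma(K)$ fixes a subray. Lemma~\ref{lem:fix} gives a segment $I\subset r$ with $\Fix(I)=\Fix(r)$. Its translates by powers of $\sigma(\varphi)$ have the same property, and they enter every subray. So $\sigma(K)$ fixes $r$ pointwise, and we are in the previous case. This proves the claim.

If both sections are wild, we apply the main theorem of \cite{CU0}. It states that if a group acts on finitely many hyperbolic spaces without parabolics and has a loxodromic on each, then one element is loxodromic on all of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
By Lemma~\ref{lem:tame} and symmetry we may assume that $\sigma_1$ is wild. Below, $i$ ranges over the wild indices. Take $y$ from Lemma~\ref{lem:wild}, let $\ell_i$ be the axis of $\sigma_i(y)$, and let $\cL$ consist of the translates of the $\ell_i$. The group $\sigma_i(H)$ does not preserve $\ell_i$; in the real case this is because $\Stab(\ell_i)$ consists of isometries. A group is not a union of two proper subgroups, so there is $b\in H$ with $\sigma_i(b)\ell_i\ne\ell_i$ for each $i$. By Lemma~\ref{lem:overlap}, some segment $I_i\subset\ell_i$ contains the projections of both lines $\sigma_i(b)^{\pm1}\ell_i$.

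\medskip\noindent\emph{The measure.} For large $J$ let $\nu$ be the law of
\[x=y^kby^jby^l,\qquad j,k,l\text{ independent and uniform in }\{J+1,\dots,2J\}.\]
Fix $g\in H$. Conjugating $gx$ by $by^l$ gives
\[h_j=(by^lgy^kb)\,y^j.\]
Put $\gamma_i=\sigma_i(by^lgy^kb)$. Then $\gamma_i\ell_i^+=\sigma_i(b)\sigma_i(y)^l\xi$, where the end $\xi$ does not depend on $l$. For all but a bounded number of $l$, the end $\sigma_i(y)^l\xi$ does not project into $I_i$. In that case its projection to $\sigma_i(b)^{-1}\ell_i$ lies in the projection of $\ell_i$, and so $\gamma_i\ell_i^+$ projects into $I_i$. In the same way, for each $l$ and all but a bounded number of $k$, the end $\gamma_i^{-1}\ell_i^-$ projects into $I_i$. These bounds do not depend on $g$. So outside a proportion $O(1/J)$ of the pairs $(k,l)$, Lemma~\ref{lem:axis} applies to $W_i=\sigma_i(h_j)$ for all $j>J$. Fix such a pair.

If $\sigma_2$ is tame and $J$ is large, the axis of $W_1$ has a finite label exceeding the bound of Lemma~\ref{lem:bounded labels}. So $h_j\notin Z$, and Lemma~\ref{lem:switch} finishes the proof. Assume from now on that both sections are wild.

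\medskip\noindent\emph{Aligning the axes.} Suppose $h_j\cdot u=u$, that is, $uW_2u^{-1}=W_1$. Then $u$ maps the oriented axis of $W_2$ to that of $W_1$ and preserves runs and labels. It therefore induces a cyclic rotation between the two lists of Lemma~\ref{lem:axis}. By Lemma~\ref{lem:cyclic}, the rotation is trivial for all but two values of $j$. For the other values, $u\ell_2=W_1^m\ell_1$ for some $m\in\ZZ$. The element $z=W_1^{-m}u$ then maps $\ell_2$ to $\ell_1$. It also maps the point where the axis of $W_2$ leaves $\ell_2$ to the point where the axis of $W_1$ leaves $\ell_1$. So $z$ belongs to
\[Q=\{e\in E: e\ell_2=\ell_1\text{ and }eI_2\cap I_1\neq\emptyset\}.\]
This set does not depend on $g$ or $J$. Since $\Stab(\ell_2)$ acts discretely on $\ell_2$, it is a finite union of cosets of $\Fix(\ell_2)$. In particular $Q\cap G$ is finite.

\medskip\noindent\emph{The case $m\ne0$.} There is a class function $\beta\geq0$ on $H$, with $\beta(h^n)=|n|\beta(h)$ and rare sublevel sets, that is bounded on the image of $Q$, say by $C$. In the real case take $|\log\lambda|$. In the simplicial case $\Fix(\ell_2)$ fixes two edges $e$ and $ae$ with $a\in G$, so it commutes with $a\neq1$. Its image in $H$ is normalized by the atoroidal element $y$, and Lemma~\ref{lem:localize} provides $\beta$. The image of $z$ in $H$ is $h_j^{-m}$. Hence $\beta(gx)=\beta(h_j)\le C$.

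\medskip\noindent\emph{The case $m=0$.} Here $u\in Q\cap G$, and $gx$ fixes $(by^l)^{-1}\cdot u$. So $gx$ lies in the union $Y$ of the stabilizers of finitely many points, depending only on $J$. These stabilizers have infinite index, because the sections are inequivalent.

\medskip
With $Z'=Z\cap\{\beta>C\}$ we have shown that $\nu\{x:gx\in Z'\setminus Y\}=O(1/J)$, uniformly in $g$. By Lemma~\ref{lem:switch}, $Z'$ is rare, and hence so is $Z$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Lemma~\ref{lem:part i} gives the inductive step for part (i) of Theorem~\ref{th:induction}. Propositions~\ref{prop:dichotomy}, \ref{prop:nonel} and~\ref{prop:tree} give it for part (ii). No separate base case is needed, since the inductive hypothesis is vacuous when $\cF$ is empty. If $H$ fixes no nontrivial class, apply Theorem~\ref{th:induction}(i) to the preimage of $H$ in $\Aut(F_N)$.
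\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Suppose $H$ has no periodic nontrivial class. We may pass to a finite index subgroup and assume $H<\IA_N(\ZZ/3)$. Choose a maximal proper invariant system in $F_N$, then one in each of its factors, and so on. This gives finitely many pairs. By Lemmas~\ref{lem:beta} and~\ref{lem:turns}, an element $h$ is atoroidal provided that $\beta(h)>0$ for each multi-edge pair and $h\notin Z_{\rm handle}$ for each handle pair.

By \cite[Theorem A]{CU} there is an atoroidal $y\in H$. Consider a handle pair $A*\ZZ$ with its sections $\sigma_{e_1},\sigma_{e_2}$. By Lemma~\ref{lem:turns}, $y\notin Z_{\rm handle}$. The preimage $\Gamma$ of $\langle y\rangle$ in $E_A$ equals $A\langle\sigma_{e_2}(y)\rangle$, so $\sigma_{e_1}(y)$ and $\sigma_{e_2}(y)$ are not conjugate in $\Gamma$. The group $\Gamma$ is a hyperbolic free-by-cyclic group \cite{Bri}. It is virtually compact special \cite{HW,Ago}, and therefore conjugacy separable \cite{MZ}. (The passage from conjugacy separability to twisted conjugacy is known; see \cite{Car}.)

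Take a finite quotient of $\Gamma$ in which the two elements are not conjugate, and a characteristic finite index subgroup $A_0<A$ in its kernel. The affine action of $H$ descends to the finite set $A/A_0$, and $y$ has no fixed point there. Intersecting the kernels of these actions, we obtain a finite index subgroup $H_0$ such that $yH_0$ misses $Z_{\rm handle}$ for every handle pair.

We claim that for each multi-edge pair and each $\epsilon>0$ there is a finitely supported probability measure $\nu$ on $H_0$ with $\nu\{x:\beta(gx)=0\}\le\epsilon$ for all $g\in H$. In the homothety case, take the uniform measure on many elements of $H_0$ with distinct values of $\lambda$.

In the non-elementary case we use Schottky sets \cite[Section 3]{Gou}. For $\eta>0$ there is $C$ such that, for all $D$, there is a finite set $S\subset H_0$ with two properties. Each $a\in S$ moves the base point $o\in\ZF$ by at least $D$. For all $p,q\in\ZF$, each of the inequalities $(p,aq)_o\le C$ and $(p,a^{-1}q)_o\le C$ holds for a proportion at least $1-\eta$ of $a\in S$. Let $x=ab$, with $a$ and $b$ independent and uniform in $S$. With probability at least $1-3\eta$, the Gromov products
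\[(g^{-1}o,ao)_o,\qquad(a^{-1}o,bo)_o,\qquad(gao,b^{-1}o)_o\]
are at most $C$. Put $h=ga$. The first bound gives $(h^{-1}o,a^{-1}o)_o\ge D-C$. For large $D$, the second then bounds $(h^{-1}o,bo)_o$ by $C$ plus the hyperbolicity constant. So the chain $o,ho,hbo,hbho,\dots$ has long steps and bounded Gromov products, and $gx=hb$ is loxodromic. This proves the claim.

Let $\nu$ be the convolution of these measures over the $r$ multi-edge pairs, with $r\epsilon<1$. Each $\beta$ is a class function, so we may rotate the product to put the relevant factor last. Thus for every $g$, some $x\in\supp\nu$ makes all the numbers $\beta(gx)$ positive. If $g\in yH_0$, then $gx\in yH_0$, and $gx$ is atoroidal. Take $\Sigma=\Sigma_0\supp\nu$, where $\Sigma_0$ is a set of coset representatives for $H_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Write $F_N=A*\langle t\rangle$. As $A$ has rank at least $3$, it has an atoroidal automorphism $\Phi$. After taking a power, $\Phi$ acts trivially on $H_1(A;\ZZ/3)$. Let $\Gamma=A\rtimes\langle\Phi\rangle$, with its degree map $\Gamma\to\ZZ$. Put $k=\operatorname{lcm}(1,\dots,L)$ and $z=\Phi^k\in\Gamma$. For $y\in\Gamma$ define an automorphism $\iota(y)$ of $F_N$ by
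\[x\mapsto yxy^{-1}\quad(x\in A),\qquad t\mapsto t\,zyz^{-1}y^{-1}.\]
Then $\iota$ is a homomorphism, its image acts trivially on $H_1(F_N;\ZZ/3)$, and
\[\iota(y)(tu)=t\,(zyz^{-1})\,u\,y^{-1}\qquad(u\in A).\]
Fix a nontrivial $a\in A$, and let $\varphi$ and $\psi$ be the outer classes of $\iota(\Phi)$ and $\iota(a)$.

The element $\varphi$ fixes $t$ and is atoroidal on $A$. So its fixed classes are the powers of $[t]$, by \cite[Proposition 4.1]{CU}. The element $\psi$ sends $t$ to $t\,\Phi^k(a)a^{-1}$, and $\Phi^k(a)\ne a$, so it fixes no nontrivial power of $[t]$. By (F1), $\langle\varphi,\psi\rangle$ has no periodic nontrivial class.

A word of length at most $L$ in $\varphi^{\pm1},\psi^{\pm1}$ is represented by $\iota(y)$ for some $y$ of degree $m$ with $|m|\le L$. If $m=0$, it fixes every conjugacy class in $A$. Otherwise $m$ divides $k$, so $u=zy^{-k/m}$ has degree $0$ and lies in $A$. Then
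\[\iota(y)(tu)=t\,zyz^{-1}\cdot zy^{-k/m}\cdot y^{-1}=tu.\]
In both cases the word is not atoroidal.
\end{proof}

For the simple random walk on $\varphi^{\pm1},\psi^{\pm1}$, the degree at time $n\geq1$ vanishes with probability at least $cn^{-1/2}$. This is the lower bound stated in the introduction.

\end{document}
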